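\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\grass}{G}
\DeclareMathOperator{\eff}{Eff}
\DeclareMathOperator{\ceff}{\overline{\eff}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Effective cycles on blow-ups of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14C25, 14C20. Secondary: 14M15, 14E30, 14M25}
\keywords{Cones of effective cycles, blow-ups of quadrics, Seshadri constants, Newton--Okounkov bodies}

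\begin{abstract}
We prove that the cone of curves of a smooth quadric of dimension $n\geq 3$, blown up at $r$ very general points, is spanned by lines and conics if and only if $r\leq 2(3/2)^n$. For $\grass(2,4)$ the bound is ten points. The proof rests on an exact nefness criterion that applies to every smooth projective variety. We also compute the cones of higher-dimensional cycles, outside the middle dimension, in a range that is exponential in $n$ for each fixed cycle dimension.
\end{abstract}

\maketitle

\section{Introduction}
The cone of curves of a blow-up at very general points is known exactly in few cases. For homogeneous varieties there are two basic results. Coskun-Lesieutre-Ottem \cite{clo} showed that lines span the cone of curves of $\P^n$ blown up at $r$ points precisely when $r\leq 2^n$. Kopper \cite{kopper} showed that the same holds for a Grassmannian precisely when $r$ is at most the Pl\"ucker degree. Both thresholds are integers given by a volume, and both are reached by specializing the points to a complete intersection.

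Quadrics behave differently, because they contain a conic through any three general points. Kopper, and independently Rischter, studied when lines and conics span the cone. The known range is six points on an arbitrary quadric and seven points on $\grass(2,4)$ (\cite[\S 5]{kopper}, \cite{rischter}). The goal of this paper is to find the exact range and to describe the cones of higher-dimensional cycles as well.

We work over $\C$. Let $Q\subset\P^{n+1}$ be a smooth quadric of dimension $n\geq 3$, and let $Q_r$ be its blow-up at very general points $p_1,\dots,p_r$. We write $H$ for the pullback of the hyperplane class, $E_i$ for the exceptional divisors, and $E_{i,[k]}$ for the class of a $k$-plane in $E_i$. For $1\leq k\leq n-1$, let $W_k\subseteq N_k(Q_r)$ be the span of $H^{n-k}$ and the $E_{i,[k]}$. We have $W_k=N_k(Q_r)$ unless $k=n/2$, in which case $W_k$ is a hyperplane.

\begin{definition}\label{def:qgen}
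The pseudoeffective cone $\ceff_k(Q_r)$ is \emph{Q-generated} if $\ceff_k(Q_r)\cap W_k$ is spanned by the classes
\[
E_{i,[k]},\qquad H^{n-k}-2E_{i,[k]},\qquad H^{n-k}-\sum_{i\in I}E_{i,[k]}\quad (|I|\leq k+2).
\]
For $k=1$ this says that the cone of curves is spanned by lines in the $E_i$, lines through one of the points, and conics through three of them.
\end{definition}

Our main result determines when this happens for curves.

\begin{thm*}[\ref{thm:curves}]
The cone $\ceff_1(Q_r)$ is Q-generated if and only if $r\leq 2(3/2)^n$.
\end{thm*}

The issue is the nefness of $3H-2\sum E_i$. The volume bound $2(3/2)^n$ is not an integer, so there is no complete intersection of the right size. The recent theorem of OpenAI on maximal multipoint Seshadri constants \cite{openai} does not apply either. Its effective forms (\cite{ito26}, \cite{lu}) require $r\geq 2^nL^n$ for a very ample $L$, and so they concern multiplicities at most half the degree. An argument of K\"uchle \cite{kuechle}, recalled in Section \ref{sec:higher}, comes within about $n$ points of the bound but does not reach it. We reach it by means of the following criterion.

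\begin{thm*}[\ref{thm:nef}]
Let $L$ be a very ample divisor of degree $d$ on a smooth projective variety $Y$ of dimension $n\geq 2$. Let $a>b\geq 1$ be integers such that each interval
\[
\left[d(a/b)^j,\ d(a/b)^{j+1}\right],\qquad 0\leq j\leq n-2,
\]
contains a multiple of $b$. Then $aL-b\sum E_i$ is nef on the blow-up of $Y$ at $r$ very general points if and only if $rb^n\leq da^n$.
\end{thm*}

The hypothesis holds whenever $d(a-b)\geq b^2$, and it also holds for $(d,a,b)=(2,3,2)$.

The proof degenerates sections to monomials and then reshapes the simplex of exponents, two axes at a time. Bounding Seshadri constants by Newton--Okounkov bodies is due to Ito \cite{ito13}. Reshaping two axes at a time is the strategy of \cite{openai}, and of Buse-Hind \cite{bh} in symplectic geometry. The reshaping step of \cite{openai}, as presented in \cite{ito26} and \cite{lu}, uses a nodal cubic and shrinks an axis by a factor of at least two. We use instead two successive substitutions $y\mapsto y-x^k$, with exponents chosen so that the axis shrinks by exactly $a/b$.

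For cycles of higher dimension we obtain the following range, which we do not claim to be sharp.

\begin{thm*}[\ref{thm:higher}]
Let $1\leq k\leq n-1$. The cone $\ceff_k(Q_r)$ is Q-generated if
\[
r\leq\max\left\{\frac{(n+1)(k+2)}{k+1},\ \frac13\left(\frac{k+2}{k+1}\right)^{n}\right\}.
\]
In particular, all of these cones are Q-generated when $r\leq n+2$.
\end{thm*}

Kopper also asks when blow-ups of Grassmannians stop being log Fano or Mori Dream Spaces. The weak Fano blow-ups of quadrics were classified by Massarenti-Rischter \cite{mr}. For $n\geq 5$ we locate both thresholds for quadrics to within two points.

\begin{prop*}[\ref{prop:logfano}]
The variety $Q_r$ is log Fano for $r\leq n+2$. If $n\geq 5$ and $r\geq n+5$, it is not a Mori Dream Space.
\end{prop*}

These results do not solve the general problem of describing the cone of curves for all $r$, either for quadrics or for Grassmannians. We also leave open the cases $r=n+3$ and $r=n+4$ of the proposition, and the part of the middle-dimensional cone lying outside $W_{n/2}$.

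\subsection*{Structure of this paper} Section \ref{sec:prelim} reduces Q-generation to two inequalities on multiplicities. Section \ref{sec:degen} proves the nefness criterion. Section \ref{sec:curves} applies it to curves and gives examples. Section \ref{sec:higher} treats cycles of higher dimension, and Section \ref{sec:logfano} treats log Fano structures.

\section{Preliminaries}\label{sec:prelim}
Each polarized variety $Y$ that we consider is defined over a countable algebraically closed field $k_0\subset\C$. We call $p_1,\dots,p_r$ \emph{very general} if the tuple lies on no proper closed subset of $Y^r$ defined over $k_0$. In that case no $p_j$ lies on a divisor defined over the field generated by $k_0$ and the other points.

Given a $k$-dimensional subvariety $Z$, we write $e=\deg Z$ and $\mu_i=\mult_{p_i}Z$. The class of its strict transform is $[Z]-\sum\mu_iE_{i,[k]}$, and $\mu_i\leq e$ for all $i$.

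\subsection*{Projection from a point} The system $|H-E_j|$ defines a birational morphism from the blow-up of $Q$ at $p_j$ to $\P^n$. It is an isomorphism over the complement of a hyperplane. The images $q_i$ of the points $p_i$, $i\neq j$, lie in this complement and are very general.

Suppose $Z\subset Q$ contains some $p_i$ with $i\neq j$. Then $Z$ maps birationally onto a subvariety of degree $e-\mu_j$, which has multiplicity $\mu_i$ at each $q_i$. It follows that every $Z$ of positive dimension satisfies
\begin{equation}\label{eq:pairs}
\mu_i+\mu_j\leq e\qquad (i\neq j).
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $1\leq k\leq n-1$. The cone $\ceff_k(Q_r)$ is Q-generated provided that the following hold.
\begin{enumerate}
\item Every $k$-dimensional subvariety of $Q$ satisfies $\sum\mu_i\leq\frac{k+2}{2}e$ at $r$ very general points.
\item Every $k$-dimensional subvariety of $\P^n$ satisfies $\sum\mu_i\leq(k+1)e$ at $r-1$ very general points.
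\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma\subset W_k$ be the closed polyhedral cone spanned by the classes of Definition \ref{def:qgen}. These classes are effective. For the second type, cut $Q$ with a general $(k+1)$-plane through $p_i$ in the tangent hyperplane at $p_i$. For the third, cut $Q$ with a general $(k+1)$-plane through the points indexed by $I$.

Replacing the pullback of a class of degree $e$ on $Q$ by $\frac e2H^{n-k}$ defines a linear retraction $N_k(Q_r)\to W_k$. It is enough to show that this retraction sends the class of every subvariety into $\Sigma$. This is clear for subvarieties of the $E_i$. It remains to consider
\[
\alpha=\tfrac e2H^{n-k}-\sum\mu_iE_{i,[k]},
\]
where $e$ and the $\mu_i$ come from a subvariety $Z\subset Q$. We may assume that $\mu_1$ is the largest multiplicity.

Suppose first that $\mu_1\leq e/2$. By (1), the vector $(2\mu_i/e)_i$ lies in the polytope $\{x\in[0,1]^r:\sum x_i\leq k+2\}$. The vertices of this polytope are the indicator vectors of the sets $I$ with $|I|\leq k+2$. Hence $\alpha\in\Sigma$.

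Suppose next that $\mu_1>e/2$. Projecting from $p_1$ and applying (2), we find
\[
\sum_{i\neq1}\mu_i\leq(k+1)(e-\mu_1).
\]
Subtract $(\mu_1-\frac e2)(H^{n-k}-2E_{1,[k]})$ from $\alpha$. The difference has degree $e'=2(e-\mu_1)$, first multiplicity $e'/2$, and the same remaining multiplicities. By \eqref{eq:pairs} all of its multiplicities are at most $e'/2$, and by the last inequality their sum is at most $(k+2)e'/2$. So the difference is either zero or covered by the argument of the first case.
\end{proof}

\section{Degenerations of linear series}\label{sec:degen}
In this section we prove the nefness criterion. A \emph{graded series} on a smooth irreducible variety $U$ of dimension $n$ is a sequence of finite-dimensional subspaces $V_t\subset\mathcal O(U)$, $t\geq 1$, with $V_sV_t\subseteq V_{s+t}$. The sections of the multiples of a line bundle form a graded series on any open set where the bundle is trivial.

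\begin{definition}
A graded series \emph{carries $r$ points of weight $b$} if, for every $0<\theta<1$ and all sufficiently large $t$, the map
\[
V_t\longrightarrow\bigoplus_{i=1}^r\mathcal O_{U,p_i}/\mathfrak m_{p_i}^{\lfloor\theta tb\rfloor}
\]
is surjective for some distinct points $p_1,\dots,p_r\in U$. Surjectivity is an open condition, so it then holds for general points.
\end{definition}

\begin{lemma}\label{lem:jets}
Let $A$ be an ample divisor on a smooth projective variety $Y$. If the series $H^0(Y,tA)$ carries $r$ points of weight $b$, then $A-b\sum E_i$ is nef on the blow-up at $r$ very general points.
\end{lemma}
\begin{proof}
We need only test strict transforms of irreducible curves $C\subset Y$ passing through some $p_j$. Put $m=\lfloor\theta tb\rfloor-1$ with $t$ large. By surjectivity there is a section of $tA$ of order at least $m$ at every $p_i$, whose degree $m$ term at $p_j$ does not vanish on the tangent cone of $C$. This section does not vanish on $C$, so $tA\cdot C\geq m\sum\mult_{p_i}C$. Now let $t\to\infty$ and then $\theta\to1$.
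\end{proof}

For positive real numbers $a_1,\dots,a_n$, put
\[
\Delta(a_1,\dots,a_n)=\Big\{u\in\R^n_{\geq0}:\sum u_i/a_i\leq1\Big\}.
\]
To such a simplex $\Delta$ we attach the graded series $M_t(\Delta)$ on $\C^n$ spanned by the monomials with exponents in $t\Delta$. We say that $\Delta$ carries $r$ points of weight $b$ if this series does.

Given analytic coordinates $z_1,\dots,z_n$ centered at a point of $U$, let $\nu(f)$ be the lexicographically least exponent in the expansion of a nonzero function $f$. The next lemma is a special case of Ito's comparison theorem (\cite{ito13}; see also \cite[\S3]{ito26} and \cite[\S1]{lu}). We include a direct proof.

\begin{lemma}\label{lem:transfer}
Let $V_\bullet$ be a graded series and $\Delta$ a simplex as above. Suppose that $\nu(f)\in t\Delta$ for all nonzero $f\in V_t$, and that $\dim V_t=\vol(\Delta)t^n+o(t^n)$. If $\Delta$ carries $r$ points of weight $b$, then so does $V_\bullet$.
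\end{lemma}
\begin{proof}
Let $S_t=\nu(V_t\setminus\{0\})$. We have $S_s+S_t\subseteq S_{s+t}$, and $|S_t|=\dim V_t$ by Gaussian elimination. Thus $S_t$ omits only $o(t^n)$ lattice points of $t\Delta$.

We first show that if $K$ is a compact subset of the interior of $\Delta$, then $tK\cap\Z^n\subseteq S_t$ for large $t$. Let $\eta>0$ be the distance from $K$ to the complement of $\Delta$, and put $s=\lfloor t/2\rfloor$. Take $u\in tK\cap\Z^n$. Every lattice point $v$ with $|v-su/t|<\eta s$ satisfies $v\in s\Delta$ and $u-v\in(t-s)\Delta$. There are at least $ct^n$ such points, with $c>0$ independent of $u$. So for large $t$ one of them has $v\in S_s$ and $u-v\in S_{t-s}$, and hence $u\in S_t$.

Fix $\theta<\theta'<1$. By the previous paragraph, for large $t$ the set $S_t$ contains a lattice translate of $\lfloor\theta't\rfloor\Delta\cap\Z^n$. Monomials are units on the torus, and $\Delta$ carries $r$ points of weight $b$. Therefore the monomials $z^u$, $u\in S_t$, span $\bigoplus\mathcal O/\mathfrak m_{q_i}^{\lfloor\theta tb\rfloor}$ for some distinct points $q_i\in(\C^\ast)^n$.

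For each $u\in S_t$, choose $f_u\in V_t$ with least term $z^u$. By Dickson's lemma, the support of $f_u$ has finitely many minimal elements for the coordinatewise order. So if $\lambda=(N^{n-1},\dots,N,1)$ with $N$ large, then for each $u\in S_t$ the function $\lambda\cdot v$ attains its minimum on the support of $f_u$ only at $v=u$. Consequently
\[
\tau^{-\lambda\cdot u}f_u(\tau^{\lambda_1}z_1,\dots,\tau^{\lambda_n}z_n)\longrightarrow z^u\qquad(\tau\to0),
\]
uniformly on compact subsets of $\C^n$ and together with all derivatives. For small $\tau>0$ the rescaled functions still span the jets at the $q_i$. Undoing the rescaling, we see that $V_t$ spans the jets of the same order at $r$ distinct points of $U$.
\end{proof}

We now come to the operation that changes the shape of a simplex.

\begin{lemma}\label{lem:move}
Let $\mathbf c=(c_1,\dots,c_{n-2})$, $h$ and $v$ be positive, and let $k\geq v/h$ be an integer. If $\Delta(\mathbf c,v/k,kh)$ carries $r$ points of weight $b$, then so does $\Delta(\mathbf c,h,v)$.
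\end{lemma}
\begin{proof}
Write the coordinates of $\C^n$ as $(w_1,\dots,w_{n-2},y,x)$, and define $\nu$ using the coordinates $(w_1,\dots,w_{n-2},y-x^k,x)$ at the origin. Give $y$ the weight $1/h$ and $x$ the weight $1/v$.

Let $f\in M_t(\Delta(\mathbf c,h,v))$ be nonzero. Let $w^\gamma$ be the lexicographically least monomial in $w$ occurring in $f$, and let $g(y,x)$ be its coefficient. The weighted degree of $g$ is at most $t'=t-\sum\gamma_i/c_i$. Write
\[
g=(y-x^k)^jg_0,\qquad g_0(x^k,x)\neq0.
\]
Since $kh\geq v$, the polynomial $y-x^k$ has weighted degree $k/v$. So $g_0$ has weighted degree at most $t'-jk/v$.

The substitution $y=x^k$ sends $y^px^q$ to a monomial of degree $kp+q\leq kh(p/h+q/v)$. Hence the order $l$ of $g_0(x^k,x)$ at $0$ is at most $kh(t'-jk/v)$. Since $\nu(f)=(\gamma,j,l)$, this says that $\nu(f)\in t\Delta(\mathbf c,v/k,kh)$. The two simplices have the same volume, so Lemma \ref{lem:transfer} applies.
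\end{proof}

The new axis $v/k$ depends on $v$. A second application of the lemma removes this dependence.

\begin{cor}\label{cor:twomoves}
Let $a>b\geq 1$ be integers, and suppose that $[v/a,v/b]$ contains a multiple of $b$. If $\Delta(\mathbf c,b,va/b)$ carries $r$ points of weight $b$, then so does $\Delta(\mathbf c,a,v)$.
\end{cor}
\begin{proof}
Let $k\in[v/a,v/b]$ be a multiple of $b$, and put $k'=ka/b\in\Z$. Consider the successive replacements of the last two axes
\[
(a,\ v)\longmapsto(v/k,\ ka)\longmapsto(ka/k',\ k'v/k)=(b,\ va/b).
\]
Lemma \ref{lem:move} applies to the first because $k\geq v/a$. It applies to the second because the required inequality $k'\geq k^2a/v$ is equivalent to $k\leq v/b$.
\end{proof}

\begin{thm}\label{thm:nef}
Let $L$ be a very ample divisor of degree $d$ on a smooth projective variety $Y$ of dimension $n\geq2$. Let $a>b\geq1$ be integers such that $[d(a/b)^j,d(a/b)^{j+1}]$ contains a multiple of $b$ for each $0\leq j\leq n-2$. Then $aL-b\sum E_i$ is nef on the blow-up of $Y$ at $r$ very general points if and only if $rb^n\leq da^n$.
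\end{thm}
\begin{proof}
The top self-intersection is $da^n-rb^n$, so the inequality is necessary. Assume that it holds. For $0\leq j\leq n-1$, put
\[
v_j=da(a/b)^j,\qquad
\Delta_j=\Delta(\underbrace{b,\dots,b}_{j},\underbrace{a,\dots,a}_{n-1-j},v_j).
\]

We first check that $\Delta_{n-1}$ carries $r$ points of weight $b$. Write the coordinates as $(y_1,\dots,y_{n-1},x)$. Since $v_{n-1}\geq rb$, the space $M_t(\Delta_{n-1})$ contains $y^\gamma P(x)$ whenever $\deg P\leq r(tb-|\gamma|)$. At distinct points $q_i=(0,x_i)$ we have
\[
\bigoplus_{i=1}^r\mathcal O/\mathfrak m_{q_i}^{tb}=\bigoplus_{|\gamma|<tb}\ \bigoplus_{i=1}^r y^\gamma\,\C[x]/(x-x_i)^{tb-|\gamma|}
\]
as vector spaces. Hermite interpolation in $x$ shows that $M_t(\Delta_{n-1})$ maps onto this sum.

The interval $[v_j/a,v_j/b]$ is the $j$-th interval in the hypothesis. Permuting the axes as needed and applying Corollary \ref{cor:twomoves} for $j=n-2,\dots,0$, we conclude that $\Delta_0=\Delta(a,\dots,a,da)$ carries $r$ points of weight $b$.

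Finally, choose general $D_1,\dots,D_{n-1}\in|L|$. Their successive intersections are smooth and irreducible, and the last is a curve $C$ of degree $d$. Choose coordinates at a point of $C$ such that $z_i$ is a local equation of $D_i$ for $i<n$. Let $f$ be a nonzero section of $taL$ with $\nu(f)=u$. Divide $f$ by the $u_1$-th power of the equation of $D_1$, restrict to $D_1$, and continue in the same way down to $C$. We obtain a nonzero section of $(ta-\sum_{i<n}u_i)L|_C$ vanishing to order $u_n$. Therefore
\[
u_n\leq d\Big(ta-\sum_{i<n}u_i\Big),
\]
that is, $u\in t\Delta_0$. We have $h^0(taL)=da^nt^n/n!+o(t^n)$ and $\vol(\Delta_0)=da^n/n!$. Lemmas \ref{lem:transfer} and \ref{lem:jets} now finish the proof.
\end{proof}

If $d(a-b)\geq b^2$, then each interval in the theorem has length at least $b$, so the hypothesis is automatic.

\section{Cones of curves and examples}\label{sec:curves}
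We write $\ell=\frac12H^{n-1}$ for the class of a line on $Q$ and $\ell_i$ for the class of a line in $E_i$.

\begin{thm}\label{thm:curves}
The cone $\ceff_1(Q_r)$ is Q-generated if and only if $r\leq2(3/2)^n$. For $1\leq r\leq 2(3/2)^n$ it is therefore spanned by the classes
\[
\ell_i,\qquad\ell-\ell_i,\qquad2\ell-\ell_i-\ell_j-\ell_k\quad(i,j,k\text{ distinct}).
\]
\end{thm}
\begin{proof}
Let $D=3H-2\sum E_i$. It is nonnegative on all the classes of Definition \ref{def:qgen} with $k=1$. If the cone is Q-generated, then $D$ is nef, and so $0\leq D^n=2\cdot3^n-2^nr$.

Conversely, suppose $r\leq2(3/2)^n$. We apply Theorem \ref{thm:nef} with $(d,a,b)=(2,3,2)$. The first interval is $[2,3]$, which contains $2$. The second is $[3,\frac92]$, which contains $4$. The others have length at least $\frac94$, so each contains an even integer. Hence $D$ is nef, and this is condition (1) of Lemma \ref{lem:criterion} for $k=1$.

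Since $n\geq3$, we have $r\leq2^n$. So $2H-\sum E_i$ is nef on the blow-up of $\P^n$ at $r-1$ very general points, by \cite{clo} or by Theorem \ref{thm:nef} with $(d,a,b)=(1,2,1)$. This is condition (2).
\end{proof}

Dualizing, we obtain the nef cone.

\begin{cor}
If $3\leq r\leq2(3/2)^n$, then $aH-\sum b_iE_i$ is nef on $Q_r$ if and only if $0\leq b_i\leq a$ and $b_i+b_j+b_k\leq2a$ for all distinct $i,j,k$. In particular, the Seshadri constant of $H$ at $r$ very general points equals $2/3$ throughout this range, and it is smaller than $2/3$ for larger $r$.
\end{cor}

\begin{example}
For $n=3,4,5,6,7,8$, the largest $r$ allowed by Theorem \ref{thm:curves} is $6,10,15,22,34,51$. Thus the bound of six points in \cite{kopper} is sharp for the quadric threefold. On $\grass(2,4)$, lines and conics span the cone of curves for ten very general points but not for eleven.
\end{example}

\begin{example}
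Theorem \ref{thm:nef} applies to the other Grassmannians as well. The sixfold $\grass(2,5)$ has degree $5$, so $3H-2\sum E_i$ is nef if and only if $r\leq56$. The ninefold $\grass(3,6)$ has degree $42$, so $7H-6\sum E_i$ is nef if and only if $r\leq168$.
\end{example}

\section{Cycles of higher dimension}\label{sec:higher}
We verify the conditions of Lemma \ref{lem:criterion} by cutting with divisors. The main observation goes back to K\"uchle \cite{kuechle}: a subvariety through $p_j$ cannot lie on a divisor that depends only on the other points. We treat $\P^n$ and $Q$ together, using the following notation.
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$Y$ & $h$ & $c_k$ & $\rho_k=c_{k-1}/c_k$\\
\hline\hline
$\P^n$ & $n$ & $k+1$ & $k/(k+1)$\\
\hline
$Q$ & $n+1$ & $(k+2)/2$ & $(k+1)/(k+2)$\\
\hline
\end{tabular}
\end{center}
In both cases $Y$ spans $\P^h$, so any $h+1$ of the points are linearly independent.

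\begin{prop}\label{prop:mult}
Let $Y$ be $\P^n$ or $Q$, and let $1\leq k\leq n-1$. If $r\leq\max\{h/\rho_k,\ \rho_k^{-n}/3\}$, then every effective $k$-cycle on $Y$ satisfies $\sum\mu_i\leq c_ke$ at $r$ very general points.
\end{prop}
\begin{proof}
The inequality holds for $0$-cycles, since $c_0=1$. As $\rho_k$ increases with $k$, the hypothesis for $k$ implies the hypothesis in all smaller positive dimensions. So we may assume the inequality for $(k-1)$-cycles.

Let $Z$ be an irreducible subvariety of dimension $k$. After renumbering, the points on $Z$ are $p_1,\dots,p_s$. Put $\mu=\sum\mu_i$. If $Y=\P^n$ and $s\leq k+1$, the claim follows from $\mu_i\leq e$. If $Y=Q$ and $s\leq k+2$, it follows from $\mu_i\leq e$ and \eqref{eq:pairs}. In all remaining cases $(s-1)/s\geq\rho_k$.

Suppose that $D\in|tH|$ does not contain $Z$ and has multiplicity at least $m$ at the points indexed by $I$. Then $D\cdot Z$ is an effective cycle of degree $te$, with multiplicity at least $m\mu_i$ at each of these points \cite[\S12.4]{fulton}. By induction,
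\begin{equation}\label{eq:cut}
\frac mt\sum_{i\in I}\mu_i\leq c_{k-1}e.
\end{equation}

Suppose first that $s\leq h+1$. For each $j\leq s$, some hyperplane contains the other $s-1$ points and misses $p_j$. Averaging \eqref{eq:cut} over $j$ gives $\frac{s-1}{s}\mu\leq c_{k-1}e$, and hence $\mu\leq c_ke$.

Suppose next that $h+1<s\leq h/\rho_k$. The hyperplane through any $h$ of the $s$ points misses the others. Averaging \eqref{eq:cut} over these hyperplanes gives $\frac hs\mu\leq c_{k-1}e$, and again $\mu\leq c_ke$.

Suppose finally that $h+1<s\leq\rho_k^{-n}/3$. Fix a positive rational number $\theta<(s-1)^{-1/n}$ and an index $j\leq s$. Let $t$ be large with $\theta t\in\Z$. A dimension count gives a divisor in $|tH|$ with multiplicity at least $\theta t$ at the $s-1$ points other than $p_j$. The conditions are linear, so we may take this divisor to be defined over the field generated by $k_0$ and those points. It then misses $p_j$, so it does not contain $Z$. Averaging \eqref{eq:cut} over $j$ and letting $\theta$ increase to $(s-1)^{-1/n}$, we get
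\[
\frac{(s-1)^{1-1/n}}{s}\,\mu\leq c_{k-1}e.
\]
Since $s\geq n$, the $n$-th power of the coefficient of $\mu$ is
\[
\frac1s\Big(1-\frac1s\Big)^{n-1}\geq\frac1s\Big(1-\frac1n\Big)^{n-1}>\frac1{3s}\geq\rho_k^n.
\]
Thus $\mu\leq c_ke$ in this case too.
\end{proof}

\begin{thm}\label{thm:higher}
Let $1\leq k\leq n-1$. The cone $\ceff_k(Q_r)$ is Q-generated if
\[
r\leq\max\left\{\frac{(n+1)(k+2)}{k+1},\ \frac13\left(\frac{k+2}{k+1}\right)^{n}\right\}.
\]
In particular, all of these cones are Q-generated when $r\leq n+2$.
\end{thm}
\begin{proof}
Proposition \ref{prop:mult} for $Q$ gives condition (1) of Lemma \ref{lem:criterion}. We have
\[
\frac{(n+1)(k+2)}{k+1}-1=n+\frac{n+1}{k+1}\leq\frac{n(k+1)}{k}
\qquad\text{and}\qquad
\frac{k+2}{k+1}<\frac{k+1}{k}.
\]
So the proposition also applies to $r-1$ points of $\P^n$, which gives condition (2). The last assertion holds because $(n+1)/(k+1)>1$.
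\end{proof}

\begin{example}
Blow up $\grass(2,4)$ at $r\leq6$ very general points. The cone of divisors is spanned by the $E_i$, the Schubert divisors $H-2E_i$, and the hyperplane sections through at most five of the points. A class $a(\sigma_2+\sigma_{1,1})-\sum b_iE_{i,[2]}$ is pseudoeffective exactly when it is a nonnegative combination of exceptional planes, quadric cones with vertex at one of the points, and quadric surfaces through at most four of them.
\end{example}

\section{Log Fano structures}\label{sec:logfano}
Recall that $X$ is \emph{log Fano} if $-(K_X+B)$ is ample for some klt pair $(X,B)$. By Kodaira's lemma it suffices that $-(K_X+B)$ be nef and big. Smooth log Fano varieties are Mori Dream Spaces \cite{bchm}. Explicit boundaries on blow-ups of $\P^n$ were constructed by Araujo-Massarenti \cite{am}, and ours is of the same kind.

We will also use Mukai's theorem \cite{mukai}: for $n\geq5$, the Cox ring of $\P^n$ blown up at $n+4$ or more very general points is not finitely generated.

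\begin{prop}\label{prop:logfano}
The variety $Q_r$ is log Fano for $r\leq n+2$. If $n\geq5$ and $r\geq n+5$, it is not a Mori Dream Space.
\end{prop}
\begin{proof}
Suppose first that $r=n+2$. We may take the $p_i$ to be the coordinate points of $\P^{n+1}$ and $Q$ to be a general quadric $\sum_{i<j}s_{ij}x_ix_j=0$ through them. Let $D_j\subset Q_r$ be the strict transform of the hyperplane section $x_j=0$.

The system of such quadrics has no base points besides the $p_i$. By Bertini's theorem, $Q$ is transverse to every torus orbit of positive dimension. At $p_i$, the $n+1$ coordinate hyperplanes through the point cut out hyperplanes of $T_{p_i}Q$. Any $n$ of these are independent, because all the $s_{ij}$ are nonzero. Hence $\sum D_j+\sum E_i$ has simple normal crossings.

Put $B=\frac{n-1}{n+1}\sum D_j$, so that $(Q_r,B)$ is klt. We have
\[
K_{Q_r}=-nH+(n-1)\sum E_i,\qquad\sum D_j=(n+2)H-(n+1)\sum E_i.
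\]
Therefore $-(K_{Q_r}+B)=\frac2{n+1}H$, which is nef and big. This class is pulled back from $Q$. Contracting some of the $E_i$ is thus crepant for the pair, and the cases $r<n+2$ follow.

Projection from $p_1$ induces a birational morphism from $Q_r$ to the blow-up of $\P^n$ at $r-1$ very general points. The Cox ring of the latter is the part of the Cox ring of $Q_r$ whose degrees lie in a subgroup of the Picard group. It is therefore finitely generated whenever $Q_r$ is a Mori Dream Space. For $n\geq5$ and $r-1\geq n+4$, this contradicts Mukai's theorem.
\end{proof}

\end{document}
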